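\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ex}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Wc}{\mathcal W}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\rn}{\mathrm n}
\newcommand{\rc}{\mathrm c}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Cycle counts and the HYL phase diagram]{Large deviations for Bosonic cycle counts with pair interactions, and the phase diagram of the HYL model}
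\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F10, 60J65, 82B10, 82B26}
\keywords{Empirical cycle counts, large deviations, variational formula, Huang--Yang--Luttinger model, Bose--Einstein condensation, phase coexistence}

\begin{abstract}
We prove a large deviation principle for the empirical cycle counts of a Bose gas in a Dirichlet box. The energy is the sum of a stable, tempered pair interaction and a general functional of the cycle counts. Without pair interaction the boundary condition is arbitrary, and the result contains the theorem of Adams and Dickson on the Huang--Yang--Luttinger (HYL) cycle model. For that model we then find all zeroes of the rate function, in every dimension and for all parameters. There is exactly one phase transition, an explicit inequality decides its order, and the condensate is a single cycle. At a first-order transition we determine which phase the gas selects. In dimensions $d\ge2$ it is the normal phase for empty and periodic boundary conditions and the condensed phase for Dirichlet boundary conditions. In dimension one both phases survive, with explicit weights.
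\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the cycle structure of an interacting Bose gas in the grand canonical ensemble. Adams and Dickson \cite[Theorem~1.6]{AD18}, see also \cite{AD22}, proved a large deviation principle (LDP) for the empirical cycle counts of the HYL model. In that model the pair potential is replaced by a quadratic function of the cycle counts with a negative counter term. We go beyond their theorem in two directions.

First, we prove the LDP with the pair potential present, for general Hamiltonians and general observables of the cycle counts. Hard cores and attractive tails are allowed, and nothing is assumed to be small. Second, we solve the non-convex variational problem of the HYL model for all parameters. This gives the whole phase diagram. It also lets us answer the question, posed in \cite{AD22}, of how the measure concentrates when the rate function has two zeroes.

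The LDPs are stated in Section~\ref{sec-ldp} and the results on Bose--Einstein condensation (BEC) in Section~\ref{sec-var}. Earlier work is discussed in Section~\ref{sec-disc}. Sections~\ref{sec-pf1} and~\ref{sec-pf2} contain the proofs, and two appendices collect elementary facts.

\subsection{The model}
Fix $d\in\N$ and $\beta>0$. For $L\in\N$ let $\Lambda_L=[0,L)^d$ and $V=L^d$. A \emph{cycle} of length $k$ is a continuous path $f\colon[0,k\beta]\to\R^d$ with $f(0)=f(k\beta)$. Its \emph{root} is $f(0)$ and its \emph{legs} are the $k$ paths $f(i\beta+\cdot)|_{[0,\beta]}$, $0\le i<k$. Let $\boldsymbol\mu^{(k\beta)}_{x,x}$ be the unnormalised bridge measure of Brownian motion with generator $\Delta$, and put
\[
\mathfrak m_k=\frac1k\int_{\R^d}\boldsymbol\mu_{x,x}^{(k\beta)}\,\mathrm dx,\qquad q_k=\frac1{(4\pi\beta)^{d/2}k^{1+d/2}},\qquad \bar q=\sum_kq_k .
\]
The reference process $\mathtt Q$ is the Poisson process with intensity $\sum_k\mathfrak m_k$. For $\bc=\emptyset$ let $\mathfrak m^\bc_k$ be the restriction of $\mathfrak m_k$ to cycles rooted in $\Lambda_L$, and for $\bc=\Dir$ its restriction to cycles contained in $\Lambda_L$. For $\bc=\per$ it is the analogous measure on the torus of side $L$. The total mass of $\mathfrak m_k^\bc$ is denoted $m_k^\bc$, so that $m_k^\emptyset=Vq_k$; see Appendix~\ref{app-A}.

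The pair potential $v\colon[0,\infty)\to(-\infty,\infty]$ is measurable, \emph{stable} and \emph{tempered}. That is, for some $B,C,\delta>0$,
\[
\sum_{1\le i<j\le N}v(|x_i-x_j|)\ge-BN\quad\text{for all }N,\ x_1,\dots,x_N,\qquad v(r)\le Cr^{-d-\delta}\quad\text{for large }r.
\]
For a finite configuration $\omega$ of cycles, $\Wc(\omega)$ is the sum of $\int_0^\beta v(|f(s)-f'(s)|)\,\mathrm ds$ over all unordered pairs of distinct legs $f,f'$. The \emph{type} of $\omega$ is the sequence $n=(n_k)_{k\in\N}$, where $n_k$ is the number of cycles of length $k$. A type has weight
\[
Z_L[n]=\frac1{\prod_kn_k!}\int\ex^{-\Wc}\,\mathrm d\bigotimes_k(\mathfrak m_k^\bc)^{\otimes n_k}.
\]
For sequences $x$ write
\[
D(x)=\sum_kkx_k,\qquad Q(x)=\sum_kk^2x_k^2,\qquad \|x\|_D=\sum_kk|x_k|,
\]
and let $\Mc_R=\{x\in\ell_1(\R_+)\colon D(x)\le R\}$ and $\Mc=\bigcup_R\Mc_R$. Given a Hamiltonian $H\colon\Mc\to\R$, we study the \emph{empirical cycle count} $\bl_L=n/V$ under
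\[
\P_L(n)=\frac1{Z_L}Z_L[n]\,\ex^{-\beta VH(n/V)},\qquad Z_L=\sum_nZ_L[n]\,\ex^{-\beta VH(n/V)}.
\]
The choice $H=-\mu D$ gives the Bose gas with pair potential $v$ and chemical potential $\mu$, see \cite[(1.1) and Proposition~1.1]{AD18}. The \emph{HYL model} is the case $v\equiv0$ with
\begin{equation}\label{HYL}
H=-\mu D+\tfrac a2D^2-\tfrac b2Q .
\end{equation}
The second chemical potential $\alpha$ of \cite{AD18} is absorbed into $\mu$.

\subsection{Large deviation principles for empirical cycle counts}\label{sec-ldp}
Call a map from $\Mc$ to a metric space \emph{regular} if, on every $\Mc_R$, it is uniformly continuous for $\|\cdot\|_D$ and has relatively compact range. The inclusion $\Mc\subset\ell_1$ is regular. So are $D$, $Q$ and \eqref{HYL}, although they are not continuous on $\ell_1$. We assume that there are $c,C>0$ such that, for all $L$ and all configurations $\omega$ of any type $n$ allowed by the boundary condition,
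\begin{equation}\label{conf}
\Wc(\omega)+\beta VH(n/V)\ge cD(n)-CV .
\end{equation}

Let $P$ be a stationary point process of cycles in $\R^d$. Let $x_k(P)$ be the mean number of cycles of length $k$ rooted in $\Lambda_1$, and let $P_l$ be the law of the cycles rooted in $\Lambda_l$. Write $\omega_l$ for the configuration of cycles contained in $\Lambda_l$, and $\Ent$ for relative entropy. The specific entropy and energy of $P$ are
\[
\mathsf h(P)=\limsup_{l\to\infty}l^{-d}\Ent(P_l\,|\,\mathtt Q_l),\qquad \mathsf e(P)=\limsup_{l\to\infty}l^{-d}\,\E_P\Wc(\omega_l).
\]
For $x\in\Mc$ define
\[
I_v(x)=\inf\{\mathsf h(P)+\mathsf e(P)\colon x(P)=x\}\in[-\beta BD(x),\infty].
\]
For $v\equiv0$ this is the rate function of the ideal gas,
\[
I(x)=\sum_k\Big(x_k\log\frac{x_k}{q_k}-x_k+q_k\Big).
\]
Indeed, the entropy inequality for linear functions of the cycle counts gives $\mathsf h(P)\ge I(x(P))$, and the Poisson process with intensity $\sum_k(x_k/q_k)\mathfrak m_k$ attains equality.

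\begin{theorem}[\textbf{LDP with pair interaction}]\label{T1}
Let $v$ be stable and tempered and $\bc=\Dir$, or let $v\equiv0$ and $\bc\in\{\emptyset,\per,\Dir\}$. Let $H$ be regular, assume \eqref{conf}, and put $F=I_v-\bar q+\beta H$. Then
\[
\lim_{L\to\infty}V^{-1}\log Z_L=-\inf_\Mc F\in\R .
\]
For every regular map $\Psi$, the sequence $\Psi(\bl_L)$ satisfies an LDP with rate $V$ and good rate function
\[
J(\zeta)=\lim_{\eta\downarrow0}\ \inf\{F(x)\colon x\in\Mc,\ \operatorname{dist}(\Psi(x),\zeta)<\eta\}-\inf_\Mc F .
\]
In particular, $\bl_L$ satisfies an LDP on $\ell_1$ whose rate function is the lower semicontinuous regularisation of $F-\inf F$.
\end{theorem}

Condition \eqref{conf} holds for \eqref{HYL} with $a>b\ge0$, any $\mu$ and any stable $v$. It also holds for $H=-\mu D$ and any $\mu$ if $v$ is superstable, as hard spheres and potentials of Lennard-Jones type are \cite{Ru69}. The pressure $p$ of such a gas is therefore given, for all $\mu\in\R$, by
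\begin{equation}\label{gibbs}
\beta p=\bar q-\inf\big\{\mathsf h(P)+\mathsf e(P)-\beta\mu D(x(P))\colon x(P)\in\Mc\big\}.
\end{equation}

For the HYL model the rate function is explicit, even jointly with the particle density and the counter term.

\begin{theorem}[\textbf{Joint LDP for the HYL model}]\label{T2}
Let $v\equiv0$, $\bc\in\{\emptyset,\per,\Dir\}$, and let $H$ be given by \eqref{HYL}. Suppose that $a>b\ge0$ and $\mu\in\R$, or that $a=b\ge0$ and $\mu<0$. Then $(\bl_L,D(\bl_L),Q(\bl_L))$ satisfies an LDP on $\ell_1\times\R^2$ with rate $V$ and good rate function
\[
\mathcal I(x,\varrho,\xi)=I(x)-\bar q+\beta\Big(-\mu\varrho+\frac a2\varrho^2-\frac b2\xi\Big)-\inf F
\]
if $x\in\Mc$, $\varrho\ge D(x)$ and $0\le\xi-Q(x)\le(\varrho-D(x))^2$. Elsewhere $\mathcal I=\infty$.
\end{theorem}

For $a>b$, minimising over $\varrho$ and $\xi$ turns the bracket into $H(x)-(\mu-aD(x))_+^2/(2(a-b))$. This is \cite[Theorem~1.6]{AD18}. Minimising over $x$ and $\xi$ gives a finite rate for every density $\varrho\ge0$, which corrects the value $+\infty$ assigned to supercritical densities in \cite[Theorem~1.9]{AD18}.

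\begin{remark}
(a) For $v\not\equiv0$, Theorem~\ref{T1} can fail for the other boundary conditions. Take $v=\infty\cdot\mathbf 1_{[0,1)}$, $H=D$ and $\Psi(x)=(x_1,D(x))$. In $\R$, two legs of any cycle of length at least two must meet, so $J=\infty$ off the diagonal when $d=1$. On the circle, however, $\lfloor L/5\rfloor$ roughly equidistant particles can each travel to the place of the next one. They then form a single cycle, and this has probability at least $\ex^{-CL}$. For $d\ge2$ we have $J=\infty$ at large densities $\varrho$. But with $\bc=\emptyset$, one cycle of length $\lfloor\varrho V\rfloor$ can leave the box and follow a large circle, with probability at least $\ex^{-CV}$.

(b) Consider the remaining cases with $a=b$. If $\mu>0$, or if $\mu=0$ and $\bc=\per$, configurations with a single cycle already give $Z_L=\infty$ for large $L$. If $\mu=0$ and $\bc\ne\per$, then $\bl_L$ satisfies an LDP with rate function $I+\beta H$ minus its infimum. Here $H(x)=\frac a2\sum_{j\ne k}jkx_jx_k$ is non-negative and lower semicontinuous on $\ell_1(\R_+)$. The upper bound follows from Varadhan's lemma, the ideal gas LDP \cite[Proposition~1.2]{AD18} and $m_k^\Dir\le m_k^\emptyset$. The lower bound is Lemma~\ref{lower} applied to truncations of $x$.\hfill$\diamond$
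\end{remark}

\section{Variational analysis, pressure, and BEC}\label{sec-var}

This section treats the HYL model with $v\equiv0$ and $a>b>0$. The dimension, the temperature and the boundary condition are arbitrary.

\subsection{Zeroes of the rate function}
A zero of $\mathcal I$ has $\xi=Q(x)+(\varrho-D(x))^2$. We describe it by the dimensionless masses
\begin{equation}\label{scale}
u_k=b\beta kx_k,\qquad y=b\beta(\varrho-D(x)),\qquad \rho=y+\sum_ku_k ,
\end{equation}
and call it \emph{normal} if $y=0$ and \emph{condensed} if $y>0$. The parameters enter only through
\[
A=a/b>1,\qquad \theta=b\beta(4\pi\beta)^{-d/2},\qquad \nu=\beta\mu,\qquad s=d/2 .
\]
For $z\in[0,1/\ex]$ let $T(z)=-W_0(-z)$ be the solution $w\in[0,1]$ of $w\ex^{-w}=z$. Let $\chi=T/(1-T)$, with $\chi=\infty$ on $[1/\ex,\infty)$; see Appendix~\ref{app-B}. For $t\ge0$ put
\[
z_k(t)=\theta k^{1-s}\ex^{-kt},\qquad g(t)=\sum_{k\ge1}\frac{T(z_k(t))}k,\qquad G(t)=\sum_{k\ge1}\chi(z_k(t)).
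\]
We use two curves, each defined wherever its formula makes sense.
\begin{itemize}
\item The \emph{normal curve} has parameter $u>0$. With $t(u)=u-\log(u/\theta)$, it is given by
\[
u_1=u,\qquad u_k=T(z_k(t(u)))/k\quad(k\ge2),\qquad y=0 .
\]
On it we put $\nu_\rn(u)=A\sum_ku_k-t(u)$.
\item The \emph{condensed curve} has parameter $t\ge0$ and is given by
\[
u_k=T(z_k(t))/k\quad(k\ge1),\qquad y=t .
\]
On it we put $\nu_\rc(t)=Ag(t)+(A-1)t$.
\end{itemize}

\begin{theorem}[\textbf{All zeroes}]\label{T3}
There are $\mu_*>0$, $u_*\in(0,\ex\theta]$ and $t_*\ge0$ such that
\[
\nu_\rn\colon(0,u_*]\to(-\infty,\beta\mu_*]\qquad\text{and}\qquad\nu_\rc\colon[t_*,\infty)\to[\beta\mu_*,\infty)
\]
are increasing homeomorphisms, and the zeroes of $\mathcal I$ are exactly the following:
\begin{enumerate}
\item if $\mu\le\mu_*$, the point of the normal curve with parameter $\nu_\rn^{-1}(\beta\mu)$;
\item if $\mu\ge\mu_*$, the point of the condensed curve with parameter $\nu_\rc^{-1}(\beta\mu)$.
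\end{enumerate}
Moreover, $t_*=0$ if and only if
\begin{equation}\label{crit}
G(0)=\sum_{k\ge1}\chi\big(\theta k^{1-d/2}\big)\le1-\frac ba .
\end{equation}
In that case $\beta\mu_*=Ag(0)$ and the two points coincide at $\mu_*$. Otherwise there are exactly two zeroes at $\mu_*$.
\end{theorem}

\begin{remark}
Condition \eqref{crit} always fails for $d\le4$. For $d\ge5$ it holds precisely when $\beta$ is at least the unique value that gives equality.

The stationarity equations \cite[Proposition~2.6]{AD18} allow either real branch $W_0$, $W_{-1}$ of the Lambert function in each coordinate. By Theorem~\ref{T3}, a zero can use $W_{-1}$ only for $k=1$, and only in the normal phase. This does happen: $u_*>1$ for large $\theta$. Otherwise we would have $\beta\mu_*\le Ag(1+\log\theta)-1-\log\theta<0$.\hfill$\diamond$
\end{remark}

\subsection{Pressure and Bose--Einstein condensation}
As in \cite{AD18}, the pressure and the condensate density are
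\[
p(\mu)=\lim_{L\to\infty}\frac{\log Z_L}{\beta V},\qquad \Delta(\mu)=\lim_{K\to\infty}\lim_{L\to\infty}\E_L\Big[\sum_{k>K}\frac{kn_k}V\Big].
\]

\begin{theorem}[\textbf{Phase diagram}]\label{T4}
At any zero $(u,y)$,
\[
b\beta^2p(\mu)=\sum_k\Big(\frac{u_k}k-\frac{u_k^2}2\Big)-\frac{y^2}2+\frac A2\rho^2 .
\]
On $\R\setminus\{\mu_*\}$ the pressure is real analytic, $p'=\rho/(b\beta)$ and $\Delta=y/(b\beta)$. Thus $\Delta$ vanishes below $\mu_*$, and is positive and strictly increasing above $\mu_*$.

If \eqref{crit} fails, then $p'$ and $\Delta$ jump at $\mu_*$. If \eqref{crit} holds, then both are continuous, and $p''(\mu_*-)<1/a<p''(\mu_*+)\le\infty$.
\end{theorem}

The LDP does not say how many cycles form the condensate, nor which of two zeroes is observed. To state the answers, put $w_k=ku_k$ and
\begin{align*}
\mathcal D_\rn&=\Big[Aw_1+(1-w_1)\Big(1+A\sum_{k\ge2}\frac{w_k}{1-w_k}\Big)\Big]\prod_{k\ge2}(1-w_k),\\
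\mathcal D_\rc&=\big(A-1-AG(t_*)\big)\prod_{k\ge1}(1-w_k).
\end{align*}
These are evaluated at the normal and the condensed zero for $\mu=\mu_*$, respectively. Let $\tau_\rn$ and $\tau_\rc$ be the corresponding values of $\tau=d\sqrt{\pi\beta}\sum_k\sqrt k\,x_k$.

\begin{theorem}[\textbf{The long cycle and phase selection}]\label{T5}
Let $\ell^{(1)}\ge\ell^{(2)}$ be the lengths of the two longest cycles.
\begin{enumerate}
\item For every $\mu$, $\ell^{(2)}/V\to0$ in probability. If the zero is unique, then $\ell^{(1)}/V\to\Delta(\mu)$ in probability.
\item Let \eqref{crit} fail and $\mu=\mu_*$. Then $(\bl_L,\ell^{(1)}/V)$ converges in law to a mixture of the values of $(x,y/(b\beta))$ at the two zeroes. The weight of the condensed zero is
\[
\begin{array}{c|cc}
&\bc\in\{\emptyset,\per\}&\bc=\Dir\\ \hline
d\ge2&0&1\\
d=1&\Omega/(1+\Omega)&\Omega/(\ex^{\tau_\rc-\tau_\rn}+\Omega)
\end{array}
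\]
where $\Omega=\theta\,t_*^{-3/2}\sqrt{2\pi\mathcal D_\rn/\mathcal D_\rc}\in(0,\infty)$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Conclusion.} The HYL model condenses in every dimension, at a single value of $\mu$. At a first-order transition the two phases have the same weight on the exponential scale. For $\bc=\emptyset$ the long cycle costs a further factor $V^{(1-d)/2}$, so the normal phase wins unless $d=1$. A Dirichlet wall penalises short cycles at surface order. The condensed phase has fewer short cycles, and for $d\ge2$ this reverses the outcome.

\subsection{Relevance and discussion}\label{sec-disc}
The HYL model in momentum space was solved in \cite{BLP,BDLP}. The cycle version \eqref{HYL} is due to Adams and Dickson \cite{AD18,AD22}. They derive the stationarity equations, prove uniqueness of the zero in certain regimes, and exhibit a critical chemical potential with two zeroes. For example, \cite[Proposition~2.20]{AD18} shows that $p\notin C^1$ when $d\in\{3,4\}$ and $\theta\le1/\ex$. Their formula for $\Delta$, \cite[Theorem~2.21]{AD18}, assumes that the minimiser depends differentiably on a perturbation. Theorems~\ref{T3} and~\ref{T4} need no such restrictions.

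There is also a partial HYL model, whose counter term acts only on cycles above a diverging length. Its variational problem is two-dimensional, and \cite{AD21} obtains a phase diagram of the same shape as ours. Dickson and Vogel \cite{DV} found sharp asymptotics and the limiting loop measure of that model for $d\ge3$, away from the critical point. They also show that the full model has strictly larger pressure. In the full model the rate function is non-convex in every coordinate, and our main task is to exclude further transitions in which a finite cycle length takes up the mass. The behaviour at coexistence is left open in \cite{AD21,AD22,DV}. Our proof of Theorem~\ref{T5} is a Laplace approximation in the spirit of \cite{Bo86,DV}.

For non-negative pair potentials, \cite{ACK} gives variational bounds on the free energy, and a formula at small densities. K\"onig \cite{K26} has recently obtained a formula at all densities, in terms of loops and interlacements, for a class of non-negative potentials. He proves an LDP for the particle numbers in short and long loops, and notes that his method extends to the density of loops of a given length. He also shows that the interlacements can be removed from the formula, so we do not claim \eqref{gibbs} as new for his potentials. Theorem~\ref{T1} covers all stable tempered potentials, as well as Hamiltonians and observables such as $Q$, which depend on how the mass in long cycles is split among lengths. A pressure formula for potentials of Lennard-Jones type is named as an aim in \cite[Section~2.3]{AD18}. We prove nothing about condensation when $v\not\equiv0$.

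The proof of Theorem~\ref{T1} combines classical tools: boxes separated by corridors \cite{Ru69,La73}, stationary processes built from independent boxes \cite{GZ}, and the method of types, applied to integer partitions as in \cite{A08}. Repeating one type in every box changes the empirical cycle count by only $o(1)$ in $\|\cdot\|_D$. This is why continuity on $\ell_1$ is never needed.

\section{Proof of the large deviation principles}\label{sec-pf1}

\subsection{The weight of a single type}
Fix $\gamma\in(d/(d+\delta),1)$ and put $L_+=L+\lceil L^\gamma\rceil$. Suppose that each box $\Lambda_L+L_+j$, $j\in\Z^d$, contains at most $RL^d$ legs. For large $L$, the interaction of one box with all others, computed with $\max(v,0)$, is at most
\begin{equation}\label{corr}
C(RL^d)^2\sum_{j\ne0}(L^\gamma|j|_\infty)^{-d-\delta}=R^2\eps_LL^d,\qquad\text{where }\eps_L\to0 .
\end{equation}
Note also that $\sum_n\ex^{-\eta D(n)}=\prod_k(1-\ex^{-\eta k})^{-1}<\infty$ for every $\eta>0$. Hence there are only $\ex^{o(V)}$ types with $D(n)\le RV$. For the same reason, a random type $N$ with $\E D(N)\le RV$ has Shannon entropy $\operatorname{Sh}(N)=o(V)$.

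\begin{lemma}[\textbf{Upper bound}]\label{upper}
Let $V_+=V$ if $v\equiv0$ and $V_+=L_+^d$ otherwise. Uniformly over types with $D(n)\le RV$,
\[
\log Z_L[n]\le V\big(\bar q-I_v(n/V_+)\big)+o(V).
\]
\end{lemma}

\begin{proof}
If $v\equiv0$, use $n_k!\ge(n_k/\ex)^{n_k}$ and $m_k^\bc\le Vq_k\ex^{Ck/L}$, see \eqref{A2}.

Otherwise assume $Z_L[n]>0$. Let $\gamma_n$ be the probability measure on configurations of type $n$ in $\Lambda_L$ obtained by normalising the integral that defines $Z_L[n]$. On such configurations its density with respect to $\mathtt Q_{L_+}$ is $\ex^{\bar qV_+-\Wc}/Z_L[n]$. Hence
\[
\Ent(\gamma_n\,|\,\mathtt Q_{L_+})+\gamma_n(\Wc)=\bar qV_+-\log Z_L[n].
\]
Both terms on the left are finite, because $\Wc\ge-\beta BD(n)$.

Place independent copies of $\gamma_n$ in the boxes $\Lambda_L+L_+j$, and shift everything by a uniform vector in $\Lambda_{L_+}$. The resulting process $P$ is stationary, with $x(P)=n/V_+$. Relative entropy is convex, decreases under restriction and is additive over independent cells. Therefore $\mathsf h(P)\le\Ent(\gamma_n\,|\,\mathtt Q_{L_+})/V_+$.

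The boundary of $\Lambda_l$ cuts $O(l^{d-1})$ boxes. Since $v\ge-2B$, deleting cycles from such a box raises its energy by at most a constant independent of $l$. So \eqref{corr} gives $\mathsf e(P)\le(\gamma_n(\Wc)+R^2\eps_LV)/V_+$. Together,
\[
\log Z_L[n]\le V_+\big(\bar q-I_v(n/V_+)\big)+R^2\eps_LV .
\]
As $I_v\ge-\beta BR$ on $\Mc_R$, replacing the prefactor $V_+$ by $V$ costs $o(V)$.
\end{proof}

\begin{lemma}[\textbf{Lower bound}]\label{lower}
For $x\in\Mc$ and $\eta>0$ there are types $n^L$ with $\|n^L/V-x\|_D<\eta$ for large $L$ and
\[
\liminf_{L\to\infty}V^{-1}\log Z_L[n^L]\ge\bar q-I_v(x)-\eta .
\]
\end{lemma}

\begin{proof}
If $v\equiv0$, take $n^L_k=\lfloor Vx_k\rfloor\mathbf 1\{k\le K\}$ with $K$ large, and use Stirling's formula and $m_k^\bc/V\to q_k$.

Otherwise let $P$ be stationary with $x(P)=x$ and $\mathsf h(P)+\mathsf e(P)<\infty$. Let $N$ be the type of $\omega_l$ under $P$. Every cycle is bounded, so stationarity and dominated convergence give $\|l^{-d}\E N-x\|_D\to0$ as $l\to\infty$.

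Let $P'$ and $\mathtt Q'$ be the laws of $\omega_l$ under $P$ and $\mathtt Q$. Then $\mathtt Q'(\ex^{-\Wc};N=n)=\ex^{-\bar m}Z_l[n]$, where $\bar m=\sum_km_k^\Dir=l^d(\bar q+o(1))$ refers to the box $\Lambda_l$. The Gibbs variational inequality gives
\[
\Ent\big(P'(\cdot\,|N=n)\,|\,\mathtt Q'\big)+\E[\Wc\,|N=n]\ge\bar m-\log Z_l[n].
\]
The average of the first term over $n$ is $\Ent(P'|\mathtt Q')+\operatorname{Sh}(N)\le\Ent(P_l|\mathtt Q_l)+o(l^d)$. Hence
\[
l^{-d}\,\E\log Z_l[N]\ge\bar q-\mathsf h(P)-\mathsf e(P)-o(1).
\]

Put $\tilde N=N\mathbf 1\{D(N)\le Rl^d\}$. The variables $l^{-d}D(N)$ are bounded by averages of identically distributed integrable variables, so they are uniformly integrable. Also $Z_l[0]=1$ and $\log Z_l[n]\le\bar ql^d+\beta BD(n)$. So for large $R$, uniformly in $l$, passing to $\tilde N$ moves $l^{-d}\E N$ and lowers $l^{-d}\E\log Z_l[N]$ by arbitrarily little. Fix such an $R$, and then fix a large $l$.

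The box $\Lambda_L$ contains $r=\lfloor L/l_+\rfloor^d$ of the boxes $\Lambda_l+l_+j$. Let $n^{(1)},n^{(2)},\dots$ be independent copies of $\tilde N$, and put $n^L=\sum_{i\le r}n^{(i)}$. Restrict the integral $Z_L[n^L]$ to configurations with type $n^{(i)}$ in the $i$-th box. By \eqref{corr},
\[
\log Z_L[n^L]\ge\sum_{i\le r}\log Z_l[n^{(i)}]-rR^2\eps_ll^d .
\]
The variable $\tilde N$ takes finitely many values. By the law of large numbers, almost surely $n^L/V\to l_+^{-d}\E\tilde N$, and the right-hand side divided by $V$ tends to $l_+^{-d}(\E\log Z_l[\tilde N]-R^2\eps_ll^d)$. Choosing $P$ nearly optimal proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
For a set $\mathcal E$ of types, let $Z_L(\mathcal E)$ be its contribution to $Z_L$. By \eqref{conf} and $m_k^\bc\le CV$,
\begin{equation}\label{tail}
Z_L\big(D(n)\ge RV\big)\le\exp\Big(CV-\tfrac c2RV+\sum_km_k^\bc\ex^{-ck/2}\Big)\le\ex^{V(C'-cR/2)} .
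\end{equation}
Let $J_0(\zeta)$ be the limit in the definition of $J$, before $\inf F$ is subtracted. If $\mathcal O$ is open and $\Psi(x)\in\mathcal O$, then Lemma~\ref{lower} and regularity give $\liminf V^{-1}\log Z_L(\Psi\in\mathcal O)\ge-F(x)$. So this limit inferior is at least $-\inf_{\mathcal O}J_0$.

Let $\mathcal C$ be closed. Among the $\ex^{o(V)}$ types with $D(n)\le RV$ and $\Psi(n/V)\in\mathcal C$, let $n^L$ contribute most, and put $x^L=n^L/V_+$. Then $\|x^L-n^L/V\|_D\to0$. By Lemma~\ref{upper} and regularity,
\[
Z_L\big(\Psi\in\mathcal C,\ D(n)\le RV\big)\le\ex^{-VF(x^L)+o(V)} .
\]
Every subsequence has a further subsequence along which $\Psi(n^L/V)$, and hence $\Psi(x^L)$, converges to a point of $\mathcal C$. Thus $\liminf F(x^L)\ge\inf_{\mathcal C}J_0$. Letting $R\to\infty$ and using \eqref{tail}, we get $\limsup V^{-1}\log Z_L(\Psi\in\mathcal C)\le-\inf_{\mathcal C}J_0$.

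For the whole space these bounds give $V^{-1}\log Z_L\to-\inf F$. The limit is finite because $\ex^{-\beta VH(0)}\le Z_L\le\ex^{C'V}$. The LDP follows. The function $J$ is lower semicontinuous by construction. It is good because \eqref{tail} implies exponential tightness, see \cite[Lemma~1.2.18]{DZ}.\qed

\subsection{Proof of Theorem~\ref{T2}}
Since $Q\le D^2$, condition \eqref{conf} holds. We compute $J$ for $\Psi(x)=(x,D(x),Q(x))$. If $\Psi(x^{(i)})\to(x,\varrho,\xi)$, then for every $K$ we have $\varrho\ge\sum_{k\le K}kx_k$ and
\[
0\le\xi-\sum_{k\le K}k^2x_k^2\le\Big(\varrho-\sum_{k\le K}kx_k\Big)^2 .
\]
Letting $K\to\infty$ gives the constraints in the theorem. As $I$ is lower semicontinuous, $J\ge\mathcal I$.

Conversely, let $y_1,\dots,y_r\ge0$ have sum $\varrho-D(x)$ and sum of squares $\xi-Q(x)$. With $e_k$ the unit vectors, put
\[
x^{(i)}=\sum_{k\le i}x_ke_k+\sum_{j\le r}\frac{y_j}{i+j}\,e_{i+j}.
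\]
Then $\Psi(x^{(i)})\to(x,\varrho,\xi)$. The added coordinates change $I$ by $O(i^{-1}\log i)$, so $I(x^{(i)})\to I(x)$ and $J\le\mathcal I$ at this point. Such $y_j$ exist unless $\xi=Q(x)$ and $\varrho>D(x)$. That case follows from the lower semicontinuity of $J$.\qed

\section{Proofs: variational analysis and BEC}\label{sec-pf2}

\subsection{Zeroes of the rate function}
In the variables \eqref{scale}, the zeroes of $\mathcal I$ are the minimisers on $\ell_1(\R_+)\times\R_+$ of
\[
\Phi(u,y)=\sum_k\phi_k(u_k)-\frac{y^2}2+\frac A2\rho^2-\nu\rho,\qquad\phi_k(u)=\frac uk\Big(\log\frac{uk^s}\theta-1\Big)-\frac{u^2}2,
\]
and $b\beta^2p=-\min\Phi$. Minimisers exist because $\mathcal I$ is good.

Fix a minimiser $(u,y)$, and put $t=A\rho-\nu$ and $w_k=ku_k$. All $u_k$ are positive, since $\phi_k'(0+)=-\infty$. The first-order conditions read
\begin{equation}\label{EL}
w_k\ex^{-w_k}=z_k(t)\quad(k\in\N),\qquad t\ge0,\qquad y\in\{0,t\}.
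\end{equation}
With $\psi(w)=w-1-\log w\ge0$, they imply
\begin{equation}\label{psi}
\psi(w_k)-\psi(w_j)=(k-j)t+(s-1)\log(k/j).
\end{equation}
Write $\KL(u'|u)=u'\log(u'/u)-u'+u$. By \eqref{EL}, the inequality $\Phi(u',y')\ge\Phi(u,y)$ takes the form
\begin{equation}\label{exp}
\sum_k\Big[\frac{\KL(u_k'|u_k)}k-\frac{(u_k'-u_k)^2}2\Big]+(t-y)(y'-y)-\frac{(y'-y)^2}2+\frac A2(\rho'-\rho)^2\ge0 .
\end{equation}
We also note that along the normal and the condensed curve, at fixed $\nu$,
\begin{equation}\label{along}
\mathrm d\Phi=(\nu_\rn-\nu)\,\mathrm d\rho\qquad\text{and}\qquad\mathrm d\Phi=(\nu_\rc-\nu)\,\mathrm d\rho,
\end{equation}
respectively.

\begin{lemma}\label{cond}
If $y=t\ge0$, then $w_k<1$ for all $k$ and $G(t)\le1-1/A$. The last inequality is strict if $t>0$.
\end{lemma}

\begin{proof}
Let $c_k\ge0$ be finitely supported, with sum $\Sigma$. Apply \eqref{exp} with $u'=u-\eps c$ and $y'=y+\eps A\Sigma/(A-1)$, and let $\eps\downarrow0$. This gives
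\[
\sum_k\Big(\frac1{w_k}-1\Big)c_k^2\ge\frac A{A-1}\Sigma^2 .
\]
The choice $c=e_k$ shows $w_k<1$. The choice $c_k=\mathbf 1\{k\le K\}w_k/(1-w_k)$ with $K\to\infty$ shows $G(t)\le1-1/A$.

Suppose that $t>0$ and equality holds. The condensed curve is defined near $t$, and there $\mathrm d\rho/\mathrm dt=1-G>0$, because $g'=-G$. The derivative $\nu_\rc'=A-1-AG$ is strictly increasing and vanishes at $t$. So $\nu_\rc>\nu$ on both sides of $t$. By \eqref{along}, $\Phi$ is strictly increasing through $t$, which contradicts minimality.
\end{proof}

The next four lemmas concern normal minimisers. The first compares with states in which some mass has been moved into the condensate. Put $\kappa(\eps)=1+\eps\log\eps/(1-\eps)$ for $\eps\in[0,1)$.

\begin{lemma}\label{transfer}
Let $y=0$, $0\le c_k\le u_k$ and $\Sigma=\sum_kc_k$. For every $\eps\in[0,1)$,
\begin{equation}\label{tr}
t\Sigma\ge\frac{1-\eps}2\Big(\Sigma^2+\sum_kc_k^2\Big)-\kappa(\eps)\sum_k\frac{c_k}k .
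\end{equation}
In particular,
\begin{gather}
kt\ge w_k-1,\qquad u_1\le\ex\theta,\label{tr1}\\
t\Sigma\ge0.4\Sigma^2+0.4c_1^2-0.6c_1-0.1(\Sigma-c_1)-0.0331,\label{tr2}\\
t\ge0.4\rho-0.1-0.19/\rho,\qquad\text{and}\qquad t\ge\tfrac12\min(\rho,1.9)-0.39\ \text{ if }\rho\ge1.\label{tr3}
\end{gather}
\end{lemma}

\begin{proof}
Take $u'=u-(1-\eps)c$ and $y'=(1-\eps)\Sigma$ in \eqref{exp}. For fixed $h$, the function $\KL(u-h|u)$ decreases in $u\ge h$. Hence $\KL(u_k'|u_k)\le\KL(\eps c_k|c_k)=(1-\eps)\kappa(\eps)c_k$, and \eqref{tr} follows.

The choice $\eps=0$, $c=u_ke_k$ gives $kt\ge w_k-1$. Hence $u_1=\theta\ex^{u_1-t}\le\ex\theta$.

Now take $\eps=1/5$, for which $\kappa<0.6$, and use
\[
0.4c^2-0.6c/k\ge-0.1c-(0.6/k-0.1)_+^2/1.6\qquad(c\ge0).
\]
The subtracted constants sum to $0.0529/1.6<0.0331$ over $k\ge2$, which gives \eqref{tr2}. The constant for $k=1$ is $0.15625$. So $t\ge0.4\Sigma-0.1-0.19/\Sigma$ for all $\Sigma\in(0,\rho]$. Finally, $0.1\Sigma+0.19/\Sigma\le0.29$ on $[1,1.9]$.
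\end{proof}

\begin{lemma}\label{mono}
If $y=0$, then $u_1\ge u_2\ge\dots$.
\end{lemma}

\begin{proof}
Suppose that $r=u_{k-1}/u_k<1$. Put $h=1-r$ and $\gamma_k=\frac k2\log\frac k{k-1}$, and note that $\gamma_k>\frac12+\frac1{4k-2}$. Exchanging $u_{k-1}$ and $u_k$ cannot lower $\Phi$, so
\[
\int_{ru_k}^{u_k}\Big(\log\frac{uk^s}\theta-2s\gamma_k\Big)\mathrm du\ge0 .
\]
By \eqref{EL}, the mean of the logarithm over this interval is $w_k-kt-\kappa(r)$. As $2s\ge1$,
\begin{equation}\label{swap}
kt\le w_k-\kappa(r)-\gamma_k .
\end{equation}
With \eqref{tr1} this gives $\kappa(r)\le1-\gamma_k$. The function $\kappa$ is decreasing, $\kappa(\frac14)>\frac12$ and $\kappa(\frac12)=1-\gamma_2$. Hence $h\le\frac34$, and $h\le\frac12$ if $k=2$.

Next apply \eqref{tr} with $c=u_{k-1}e_{k-1}+u_ke_k$ and $\eps=r^2/(1+r+r^2)$. The result is
\[
kt\ge w_k-\kappa(\eps)\Big(1+\frac r{(1+r)(k-1)}\Big).
\]
Comparing with \eqref{swap}, we obtain
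\begin{equation}\label{gam}
\gamma_k\le E+\frac{r\kappa(\eps)}{(1+r)(k-1)},\qquad\text{where }E=\kappa(\eps)-\kappa(r).
\end{equation}

We show that \eqref{gam} is false. Let $\lambda=\log(1/r)$. We have $1/\eps\ge3/r$, $\lambda\coth\lambda\le1+\lambda^2/3$, $r\lambda^2\le h^2$ and $r^2/(1+r)\ge\frac12-\frac34h+\frac18h^2$. Therefore
\[
E\le r\lambda\coth\lambda-\frac{r^2\log3}{1+r}\le0.451-0.176h+0.197h^2 .
\]
Thus $E\le0.451$, and $E\le0.451-0.077h$ if $k=2$.

By $\kappa(\eps)\le(1-\eps)/(1+\eps)$, we have $r\kappa(\eps)/(1+r)\le r/(1+r+2r^2)\le1/(1+2\sqrt2)<0.262$. For $k\ge3$, \eqref{gam} then implies $0.5+0.2/(k-1)\le0.451+0.262/(k-1)$, which is false.

For $k=2$, use $r/(1+r)\le\frac12-\frac h4$ and $r\kappa(r)/(1+r)\le rh/(1+r)^2\le\frac h4$. Then \eqref{gam} and $h\le\frac12$ imply
\[
\log2\le(0.451-0.077h)\Big(\frac32-\frac h4\Big)+\frac h4=0.6765+0.02175h+0.01925h^2<0.6922,
\]
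which is false as well.
\end{proof}

\begin{lemma}\label{branch}
If $y=0$, then $w_k<1$ for all $k\ge2$. Hence $u$ lies on the normal curve and $\nu=\nu_\rn(u_1)$.
\end{lemma}

\begin{proof}
Suppose that $w=w_k\ge1$, and put $w'=w_{k-1}$. Lemma~\ref{mono} gives $w'\ge(k-1)w/k$. Moving a small mass between the two coordinates gives the second-order condition $1/w+1/w'\ge2$. Hence
\[
w\le1+\frac1{2(k-1)}\le\frac32,\qquad\psi(w)\le\frac{(w-1)^2}2\le\frac{w-1}{2k}.
\]
By \eqref{psi},
\begin{equation}\label{tk}
t=(1-s)\log\frac k{k-1}+\psi(w)-\psi(w')\le\tfrac12\log2+\psi(\tfrac32)<0.45 .
\end{equation}
Let $\sigma=\sum_{j>k}u_j$. By Lemma~\ref{mono}, $\rho\ge w'+w/k+\sigma\ge1$. By \eqref{tr3} and \eqref{tk}, $\rho<1.9$. So
\[
t\ge\tfrac12\big(w'+w/k+\sigma\big)-0.39 .
\]
On the other hand, $\psi(\frac32w')\ge0$ says that $\psi(w')\ge\log\frac32-\frac12w'$. Insert this and the bound on $\psi(w)$ into the equality in \eqref{tk}. Since $\log\frac32>0.405$, the two estimates for $t$ give
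\[
\sigma\le(2-d)\log\frac k{k-1}-\frac1k-0.03 .
\]
This is impossible for $d\ge2$. For $d=1$ it gives $\sigma\le\log2-0.53<\frac16$.

Let $d=1$. By \eqref{EL}, $u_{k+i}\ge z_{k+i}/(k+i)\ge(z_k/k)\ex^{-i(t+1/(2k))}$. We have $k\psi(w)\le2\psi(\frac32)<0.19$ for $k=2$, and $k\psi(w)\le k/(8(k-1)^2)<0.19$ for $k\ge3$. So \eqref{tk} gives $kt+\frac12\le\log2+0.69<\log4$. Summing the geometric series,
\[
\sigma\ge\frac{z_k}{k(4^{1/k}-1)}\ge\frac{w\ex^{-w}}2\ge\frac34\ex^{-3/2}>\frac16,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{curve}
Let $\bar u$ be the first coordinate of a normal minimiser, for some $\nu$. Then the normal curve is defined on $(0,\bar u]$, and $t(u)>0$ for $u<\bar u$. The function $\nu_\rn$ is continuous on $(0,\bar u]$, with $\nu_\rn(0+)=-\infty$. At every $u\in(0,\bar u]$ with $t(u)>0$ it is analytic and has positive derivative.
\end{lemma}

\begin{proof}
Put $S=\sum_{k\ge2}\chi(z_k(t(u)))$. Wherever $t(u)>0$ and $z_k(t(u))<1/\ex$ for all $k\ge2$, the curve is analytic and
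\begin{equation}\label{nuprime}
u\nu_\rn'(u)=Au+(1-u)(1+AS)=A\big(1-(u-1)S\big)+(A-1)(u-1).
\end{equation}
This is positive for $u\le1$. As $t(\cdot)$ decreases on $(0,1]$, the case $\bar u<1$ follows from Lemma~\ref{branch}, with continuity at $\bar u$ by monotone convergence. For $\bar u\ge1$ it suffices to prove, for $u\in[1,\bar u]$, that
\begin{equation}\label{goal}
t(u)>0,\qquad z_k(t(u))<1/\ex\quad(k\ge2),\qquad(u-1)S<1 .
\end{equation}

\emph{Step 1: $d\ge2$.} By \eqref{tr1}, $t(u)\ge u-1+\log(\bar u/u)$. This is positive unless $\bar u=1$, and in that case $t(1)>0$ by \eqref{tr3}. We have $z_k\le z_1\ex^{-(k-1)t(u)}$ and $z_1=u\ex^{-u}\le1/\ex$. So \eqref{B1} gives $S<1/t(u)$, and \eqref{goal} follows.

\emph{Step 2: if $d=1$, then $t(u)\ge0.4u$ on $[1,\bar u]$.} The function $t(u)-0.4u=0.6u-\log(u/\theta)$ decreases up to its minimum at $5/3$. If $\bar u\ge5/3$, that minimum is non-negative, because $\ex\theta\ge\bar u$. Otherwise it suffices to treat $u=\bar u=1+h$ with $0\le h<2/3$.

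Suppose that $t<0.4\bar u$. The inequality $\psi(kw_k)\ge0$ reads $(k-1)w_k\ge\log k-\psi(w_k)$. By \eqref{psi},
\[
u_k\ge\frac{\frac32\log k-\psi(\bar u)}{k(k-1)}-\frac tk .
\]
Convexity gives $\psi(\bar u)\le h/4$. Hence
\[
u_2+u_3+u_4\ge0.967-\tfrac3{16}h-\tfrac{13}{30}(1+h)\ge\tfrac12-\tfrac23h .
\]
We may therefore apply \eqref{tr2} with $c_1=\bar u$ and $\Sigma-c_1=\frac12-\frac23h$. This gives
\[
(t-0.4\bar u)\Sigma\ge0.016-\tfrac1{15}h+\tfrac{14}{45}h^2>0,
\]
a contradiction.

\emph{Step 3: proof of \eqref{goal} for $d=1$.} Let $u=1+h$, so that $t=t(u)\ge0.4+0.4h$. Then $z_2=\sqrt2\,\ex^{-t}z_1<1/\ex$. For $k\ge2$ we have $z_{k+1}/z_k\le\sqrt{3/2}\,\ex^{-t}\le\ex^{-0.197-0.4h}$. With $w_2=T(z_2)$, \eqref{B1} gives
\[
S\le\frac{w_2}{1-w_2}+\frac{w_2}{0.197+0.4h}.
\]
From $\psi(0.775u)\ge0$ we get $\psi(u)\ge0.225h-0.03$. Hence, by \eqref{B2},
\[
\psi(w_2)=\psi(u)+t-\tfrac12\log2>0.625h\ge\psi\Big(\frac1{1+2.5h}\Big).
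\]
Thus $w_2<1/(1+2.5h)$, and
\[
hS\le0.4+\frac h{0.197+0.8925h+h^2}\le0.4+\frac1{0.8925+2\sqrt{0.197}}<0.97 .\qedhere
\]
\end{proof}

\begin{lemma}\label{compare}
Suppose that a normal and a condensed minimiser exist for the same $\nu$. Then their values of $t$ and $\rho$ satisfy $t_\rc>t_\rn$ and $\rho_\rc>\rho_\rn$.
\end{lemma}

\begin{proof}
As $t_\rc-t_\rn=A(\rho_\rc-\rho_\rn)$, it suffices to prove the first inequality. Let $\bar u$ be the first coordinate of the normal minimiser. If $\bar u\le1$, then $Ag(t_\rn)-t_\rn=\nu=Ag(t_\rc)+(A-1)t_\rc$. So $g(t_\rn)>g(t_\rc)$, and $t_\rc>t_\rn$.

Let $\bar u>1$. Let $w<1<\bar w$ be the two solutions of $w\ex^{-w}=z_1(t_\rc)$. By Lemma~\ref{cond}, $w$ is the first coordinate of the condensed minimiser. The function $f(u)=\phi_1(u)+t_\rc u$ has its maximum over $[w,\infty)$ at $\bar w$, and it equals $u^2/2-u$ at $w$ and at $\bar w$. Moving the condensate into the first coordinate cannot lower $\Phi$, so
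\[
\tfrac12t_\rc^2\le f(w+t_\rc)-f(w)\le f(\bar w)-f(w)<\tfrac12(\bar w-1)^2 .
\]
Hence $\bar w=\theta\ex^{\bar w-t_\rc}>\ex\theta\ge\bar u$. Since $t(\cdot)$ increases on $[1,\infty)$, we get $t_\rc=t(\bar w)>t(\bar u)=t_\rn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Lemmas~\ref{branch} and~\ref{curve}, each $\nu$ has at most one normal minimiser. By Lemma~\ref{cond}, a condensed minimiser lies on the condensed curve, with $\nu=\nu_\rc(t)$ and $t$ in the half-line $\{t>0\colon G(t)<1-1/A\}$. There $\nu_\rc'>0$ and $\nu_\rc(t)\to\infty$. So each $\nu$ also has at most one condensed minimiser.

Let $\mathcal N$ and $\mathcal C$ be the sets of $\nu$ that have a normal and a condensed minimiser, respectively. Then $\mathcal N\cup\mathcal C=\R$ and $\mathcal C\subset(0,\infty)$. The mass $\rho$ is bounded over all normal minimisers. Indeed, a large $\rho$ forces a large $t$ by \eqref{tr3}, whereas $\rho\le\ex\theta+\sum_{k\ge2}T(z_k(t))/k$. As $\nu\le A\rho$, the set $\mathcal N$ is bounded above.

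Suppose that $\nu_1<\nu_2$ with $\nu_1\in\mathcal C$ and $\nu_2\in\mathcal N$. For each $\nu\in[\nu_1,\nu_2]$, each of the two monotone pieces of curve has exactly one point belonging to $\nu$, and every minimiser is one of these two points. Let $E(\nu)$ be the value of $\Phi$ at the condensed point minus its value at the normal point. By \eqref{along}, $E$ is continuously differentiable with $E'=\rho_\rn-\rho_\rc$. At a zero of $E$ both points are minimisers, so $E'<0$ there by Lemma~\ref{compare}. This is incompatible with $E(\nu_1)\le0\le E(\nu_2)$.

Hence there is a finite $\nu_*=\beta\mu_*$ such that the minimiser is unique and normal for $\nu<\nu_*$, and unique and condensed for $\nu>\nu_*$. As $\nu\uparrow\nu_*$, $u_1$ increases to some $u_*\le\ex\theta$. As $\nu\downarrow\nu_*$, $t$ decreases to some $t_*\ge0$. In both cases the minimisers converge in $\ell_1\times\R$, by monotone convergence. The limits are minimisers for $\nu_*$, because $\Phi$ is lower semicontinuous and $\min\Phi$ is concave, hence continuous, in $\nu$. In particular $\nu_*=\nu_\rc(t_*)>0$. This proves the description of the zeroes.

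If $t_*=0$, then Lemma~\ref{cond} gives \eqref{crit}. Both limits are then normal, so they coincide. Conversely, assume \eqref{crit}. Then $\theta<1/\ex$, so $u_*<1$ and
\[
\nu_\rc(t_*)=\nu_*=Ag(t(u_*))-t(u_*)\le Ag(0)=\nu_\rc(0).
\]
Under \eqref{crit}, $\nu_\rc$ is strictly increasing on $[0,\infty)$. Hence $t_*=0$ and $\nu_*=Ag(0)$.
\end{proof}

\subsection{Pressure and condensate density}

\begin{proof}[Proof of Theorem~\ref{T4}]
Inserting \eqref{EL} and $\nu=A\rho-t$ into $-\Phi$ gives the formula for $p$. Away from $\nu_*$ the functions $\nu_\rn$ and $\nu_\rc$ are analytic with positive derivative. So $p$ is analytic there, and \eqref{along} gives $p'=\rho/(b\beta)$.

When the zero is unique, $(\bl_L,D(\bl_L))$ converges to it in probability by Theorem~\ref{T2}. By \eqref{tail}, $D(\bl_L)$ is uniformly integrable. Hence $\Delta=\varrho-D(x)=y/(b\beta)$.

If \eqref{crit} fails, then $y$ jumps by $t_*>0$, and $\rho$ jumps by Lemma~\ref{compare}. If \eqref{crit} holds, both are continuous and $t\to0$ from either side of $\nu_*$. Since $bp''=\mathrm d\rho/\mathrm d\nu$,
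\[
bp''(\mu_*-)=\frac{G(0)}{1+AG(0)}<\frac1A<\frac{1-G(0)}{A-1-AG(0)}=bp''(\mu_*+).\qedhere
\]
\end{proof}

\subsection{The long cycle and phase selection}
Put $M=V/(b\beta)$ and $U_k=kn_k/M$. For a minimiser $(u,y)$, let $\mathcal B_\eta$ be the set of types with $\sum_k|U_k-u_k|\le\eta$. For large $L$ these types contain no cycle longer than $2\eta M$. If $y=0$, put $\mathcal E_\eta=\mathcal B_\eta$. If $y>0$, take $\eta<y/4$ and put
\[
\mathcal E_\eta=\{n+e_j\colon n\in\mathcal B_\eta,\ |j/M-y|\le\eta\}.
\]
An element of this set determines $n$ and $j$.

\begin{lemma}\label{single}
For every small $\eta>0$, the union of the sets $\mathcal E_\eta$ over the minimisers has $\P_L$-probability tending to one.
\end{lemma}

\begin{proof}
Take $\eta'$ much smaller than $\eta$, and $K$ with $\sum_{k>K}u_k<\eta'$ for each minimiser. By Theorem~\ref{T2}, with probability tending to one there is a minimiser with
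\[
\sum_{k\le K}|U_k-u_k|\le\eta',\qquad\Big|\sum_{k>K}U_k-y\Big|\le2\eta',\qquad\Big|\sum_{k>K}U_k^2-y^2\Big|\le2\eta' .
\]
If $y=0$, the type lies in $\mathcal B_\eta$. If $y>0$, then $\max_{k>K}U_k\ge(y^2-2\eta')/(y+2\eta')$. The type is therefore $n+re_j$ with $n\in\mathcal B_\eta$, $n_j=0$, $j>K$ and $|rj/M-y|\le\eta$. It remains to exclude $r\ge2$.

For fixed $r$, the map $n+re_j\mapsto n+e_{rj}$ is injective and preserves $D$ and $Q$. The probability of a type divided by that of its image is $(m_j^\bc)^r/(r!\,m_{rj}^\bc)=\tilde m_j^r/(r!\,\tilde m_{rj})$, with $\tilde m$ as in \eqref{A3}. Since $V\le Crj$, \eqref{A3} gives $\tilde m_j/\tilde m_{rj}\le Cr^{1+s}$ and $\tilde m_j\le Crj^{-1/2}$. So the ratio is at most $(C_1j^{-1/2})^{r-1}$, with $C_1$ independent of $K$. The case $r\ge2$ thus has probability at most
\[
\sum_{r\ge2}\Big(C_1\min\big\{K^{-1/2},(Cr/V)^{1/2}\big\}\Big)^{r-1}.
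\]
For $K\ge4C_1^2$ this tends to zero by dominated convergence.
\end{proof}

Part (1) of Theorem~\ref{T5} follows, as $\eta$ is arbitrary. From now on let \eqref{crit} fail and $\mu=\mu_*$. By Lemma~\ref{cond}, both minimisers have $t>0$. Hence $w_k\le\ex z_k(t)$, $k\ge2$, decays exponentially.

Fix one of the two minimisers. Under $\P$ and $\E$, let the $n_k$ be independent Poisson variables with means $Mu_k/k$. Then $Y_k=\sqrt M(U_k-u_k)$ is centred with variance $w_k$. Let $\alpha=A$ for the normal minimiser and $\alpha=-A/(A-1)$ for the condensed one. Put
\[
\bar Y=\sum_kY_k,\qquad\Gamma(Y)=\sum_kY_k^2-\alpha\bar Y^2,\qquad X_L=\ex^{\Gamma(Y)/2}\,\mathbf 1\{\|Y\|_1\le\eta\sqrt M\}.
\]

\begin{lemma}\label{laplace}
For small $\eta$ the variables $X_L$ are bounded in $L^{1+\eps}(\P)$ for some $\eps>0$. They converge in law to a positive variable. Its mean is $\mathcal D_\rn^{-1/2}$ in the normal case and $((A-1)/\mathcal D_\rc)^{1/2}$ in the condensed case, and $\mathcal D_\rn,\mathcal D_\rc>0$.
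\end{lemma}

\begin{proof}
In the coordinates $Y_k/\sqrt{w_k}$, the form $\Gamma$ is given by the trace class operator $\mathsf T=\operatorname{diag}(w_k)-\alpha\sqrt w\otimes\sqrt w$ on $\ell_2$. The determinant $\det(1-\mathsf T)$ equals $\mathcal D_\rn$, respectively $\mathcal D_\rc/(A-1)$.

We claim that $1-\mathsf T$ is positive definite. In the condensed case this follows from $\sum_k(1/w_k-1)Y_k^2\ge\bar Y^2/G(t_*)$ and the strict inequality in Lemma~\ref{cond}. In the normal case $1-\mathsf T$ is positive definite on the hyperplane $\{Y_1=0\}$ by Lemma~\ref{branch}, so at most one eigenvalue is non-positive. The determinant is $u_*\nu_\rn'(u_*)\prod_{k\ge2}(1-w_k)$ by \eqref{nuprime}, and this is positive by Lemma~\ref{curve}. The claim follows. As $\mathsf T$ is compact, $\Gamma(Y)\le(1-4\eps)\sum_kY_k^2/w_k$ for some $\eps\in(0,\frac14)$.

Let $\Theta=\sum_{k>K}|Y_k|$. Apply the last bound to the first $K$ coordinates, and use $\sum_kw_k<\infty$ and the Cauchy--Schwarz inequality for the cross term. This gives
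\begin{equation}\label{split}
\frac{1+\eps}2\,\Gamma(Y)\le(1-2\eps)\sum_{k\le K}\frac{Y_k^2}{2w_k}+C_0\Theta^2,
\end{equation}
with $C_0$ independent of $K$.

For $0\le\lambda\le t\sqrt M/2$ we have $\log\E\ex^{\pm\lambda Y_k}\le\frac12\lambda^2w_k\ex^{kt/2}$. From $\ex^{|x|}\le|x|+\ex^x+\ex^{-x}-1$ and independence we deduce
\[
\E\ex^{\lambda\Theta}\le\ex^{\delta_K(\lambda+\lambda^2)},\qquad\delta_K=\sum_{k>K}\big(\sqrt{w_k}+w_k\ex^{kt/2}\big)\longrightarrow0\quad(K\to\infty).
\]
Take $\lambda=4C_0r$. For $K$ large and $\eta$ small we get $\P(\Theta\ge r)\le C\ex^{-2C_0r^2}$ for all $r\le\eta\sqrt M$. After decreasing $\eta$, Chernoff's bound also gives $\P(|Y_k|\ge r)\le2\ex^{-(1-\eps)r^2/(2w_k)}$ for $k\le K$ and $r\le\eta\sqrt M$. The variables $Y_1,\dots,Y_K,\Theta$ are independent, so \eqref{split} yields the bound in $L^{1+\eps}$.

By the central limit theorem and $\E\Theta\le\delta_K$, $Y$ converges in law in $\ell_1$ to a sequence of independent centred Gaussians with variances $w_k$. For that sequence $\E\ex^{\Gamma/2}=\det(1-\mathsf T)^{-1/2}$.
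\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}(2)]
By Lemma~\ref{single} it suffices to find the limit of the ratio of the two weights $Z_L(\mathcal E_\eta)$ for small $\eta$. By \eqref{EL}, $Vq_k=(Mu_k/k)\ex^{k(t-u_k)}$. Hence
\[
\prod_k\frac{(Vq_k)^{n_k}}{n_k!}=\P(n)\exp\Big(M\sum_k\Big[\frac{u_k}k+U_k(t-u_k)\Big]\Big).
\]
Add the exponent $-\beta VH$, including the long cycle if $y>0$, and expand about the minimiser. The linear terms cancel by \eqref{EL}. What remains is
\[
-M\min\Phi+\tfrac12\sum_kY_k^2+\tfrac12\zeta^2-\tfrac A2(\bar Y+\zeta)^2,
\]
where $\zeta=0$ in the normal case and $\zeta=\zeta_j=(j-My)/\sqrt M$ in the condensed case. Completing the square in $\zeta$ gives
\begin{equation}\label{ZE}
Z_L(\mathcal E_\eta)=\ex^{-M\min\Phi}\,\E[X_L\mathcal R_L\mathcal S_L],\qquad\mathcal R_L=\prod_k\Big(\frac{m_k^\bc}{Vq_k}\Big)^{n_k}.
\end{equation}
Here $\mathcal S_L=1$ in the normal case, while in the condensed case
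\[
\mathcal S_L=\sum_{j\colon|j/M-t_*|\le\eta}m_j^\bc\exp\Big(-\frac{A-1}2\Big(\zeta_j+\frac{A\bar Y}{A-1}\Big)^2\Big)\le C\sqrt M\max_jm_j^\bc ,
\]
the maximum being over the same range of $j$.

We first describe $\mathcal R_L$. For $\bc=\emptyset$ it equals one. For $\bc=\per$ we have $\mathcal R_L\ge1$. By \eqref{A2} and the exponential decay of $u_k$,
\[
\E\mathcal R_L^r=\exp\Big(\sum_k\frac{Mu_k}k\Big[\Big(\frac{m_k^\per}{Vq_k}\Big)^r-1\Big]\Big)\longrightarrow1\qquad\text{for every }r\ge1 .
\]
For $\bc=\Dir$ we have $\mathcal R_L\le1$. With $\P$-probability tending to one, no cycle is longer than $L$. So \eqref{A2} and the law of large numbers give $L^{1-d}\log\mathcal R_L\to-\tau$ in probability. On $\mathcal B_\eta$ we also have the deterministic bound $L^{1-d}\log\mathcal R_L\le-\tau+C\eta+o(1)$.

\emph{The case $d\ge2$, $\bc\in\{\emptyset,\per\}$.} For the normal minimiser the expectation in \eqref{ZE} tends to $\mathcal D_\rn^{-1/2}$, by Lemma~\ref{laplace} and H\"older's inequality. For the condensed one, \eqref{A3} gives $m_j^\bc\le C/V$, so the expectation is $O(V^{-1/2})$. The normal phase is selected.

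\emph{The case $d\ge2$, $\bc=\Dir$.} For the normal minimiser the expectation is at most $\exp(-(\tau_\rn-C\eta-o(1))L^{d-1})$. For the condensed one, $m_j^\Dir\ge j^{-1}\ex^{-d\pi^2\beta j/L^2}=\ex^{-o(L^{d-1})}$. So the expectation is at least $\exp(-(\tau_\rc+o(1))L^{d-1})$. By Lemma~\ref{compare}, $t_\rc>t_\rn$. Hence every $u_k$ is strictly smaller at the condensed minimiser, and $\tau_\rc<\tau_\rn$. For small $\eta$ the condensed phase is selected.

\emph{The case $d=1$.} By \eqref{A1}, $m_j^\bc\sim Vq_j=M\theta j^{-3/2}$, uniformly in the range of summation and for all three boundary conditions. So in the condensed case $\mathcal S_L$ is bounded, and as a Riemann sum it converges in probability to $\theta t_*^{-3/2}\sqrt{2\pi/(A-1)}$. Moreover $\mathcal R_L\to1$ for $\bc\in\{\emptyset,\per\}$ and $\mathcal R_L\to\ex^{-\tau}$ for $\bc=\Dir$. By Lemma~\ref{laplace} the integrands in \eqref{ZE} are uniformly integrable. The ratio of the condensed to the normal weight therefore tends to $\Omega$, respectively to $\Omega\,\ex^{\tau_\rn-\tau_\rc}$.
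\end{proof}

\appendix

\section{Cycle weights for Dirichlet and periodic boundary conditions}\label{app-A}
Let $\vartheta(x)=\sum_{j\in\Z}\ex^{-j^2x}$. For $\bc\in\{\per,\Dir\}$, $km_k^\bc$ is the trace of $\ex^{k\beta\Delta}$. The eigenvalue expansion and Poisson summation give
\begin{equation}\label{A1}
\begin{aligned}
m_k^\per&=\frac1k\,\vartheta\Big(\frac{4\pi^2k\beta}{L^2}\Big)^d=Vq_k\,\vartheta\Big(\frac{L^2}{4k\beta}\Big)^d,\\
m_k^\Dir&=\frac1k\Big(\sum_{j\ge1}\ex^{-\pi^2j^2k\beta/L^2}\Big)^d=Vq_k\Big(\vartheta\Big(\frac{L^2}{k\beta}\Big)-\frac{\sqrt{\pi\beta k}}L\Big)^d .
\end{aligned}
\end{equation}
We have $1\le\vartheta(x)\le1+\sqrt{\pi/x}$, and $\vartheta(x)=1+O(\ex^{-x})$ for $x\ge1$. Hence
\begin{equation}\label{A2}
\begin{gathered}
m_k^\Dir\le Vq_k\le m_k^\per\le Vq_k\,\ex^{C\sqrt k/L}\quad\text{for all }k,\\
\log\frac{m_k^\per}{Vq_k}=O(\ex^{-cL}),\qquad\log\frac{m_k^\Dir}{Vq_k}\sim-\frac{d\sqrt{\pi\beta k}}L\quad\text{uniformly in }k\le L .
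\end{gathered}
\end{equation}
Put $\tilde m_k=m_k^\Dir\ex^{d\pi^2\beta k/L^2}$ for $\bc=\Dir$, and $\tilde m_k=m_k^\bc$ otherwise. Both $\vartheta(x)$ and $\sum_{j\ge1}\ex^{-(j^2-1)x}$ are comparable to $1+x^{-1/2}$. So, with constants independent of $k$ and $L$,
\begin{equation}\label{A3}
\tilde m_k\asymp\frac1k\Big(\mathbf 1\{\bc\ne\emptyset\}+\frac L{\sqrt k}\Big)^d .
\end{equation}

\section{The Lambert function and elementary inequalities}\label{app-B}
The function $T(z)=\sum_{n\ge1}n^{n-1}z^n/n!$ is analytic for $|z|<1/\ex$. On $[0,1/\ex]$ it is continuous and increasing, with $z\le T(z)\le\ex z$. Moreover $zT'(z)=\chi(z)$. Since $\chi$ is strictly increasing, for $0<z\le1/\ex$ and $h>0$,
\begin{equation}\label{B1}
\sum_{i\ge1}\chi(z\ex^{-ih})<\frac1h\int_0^\infty\chi(z\ex^{-x})\,\mathrm dx=\frac{T(z)}h .
\end{equation}
The function $\psi$ is convex and decreases on $(0,1]$. For $x\ge0$,
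\begin{equation}\label{B2}
\psi\Big(\frac1{1+x}\Big)=\int_0^x\frac{r\,\mathrm dr}{(1+r)^2}\le\frac x4 .
\end{equation}
The series $\kappa(1-h)=\sum_{n\ge1}h^n/(n(n+1))$ shows that $\kappa$ is decreasing. Finally, $\sqrt r\le(1-r)/\log(1/r)\le(1+r)/2$ for $0<r<1$. This gives $r\log^2(1/r)\le(1-r)^2$ and $\kappa(r)\le(1-r)/(1+r)$.

\end{document}
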